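\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem*{thmalg}{Theorem \ref{thm:alg}}
\newtheorem*{thmsparse}{Theorem \ref{thm:sparse}}
\newtheorem*{thmprime}{Theorem \ref{thm:prime}}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\card}[1]{\#\left(#1\right)}

\title{Counting Value Sets: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a polynomial of degree $d$ over $\F_{p^m}$. Cheng, Hill and Wan showed that the number of distinct values of $f$ can be computed deterministically in time $(pmd)^{O(d)}$. They also showed that computing this number is \#P-hard for sparse polynomials in characteristic $2$ and, under randomized reductions, for straight-line programs over prime fields. We give short, self-contained proofs of all three theorems. Our algorithm multiplies polynomials and deletes the terms that cannot affect the answer. It calls no point-counting algorithm and needs neither a lift of Frobenius nor a trace formula. The reduction in characteristic $2$ is a single formula, and the reduction over prime fields uses Chebyshev's inequality in place of the Weil bound.
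\end{abstract}

\section{Introduction}

Let $q=p^m$ with $p$ prime, and let $f\in\F_q[x]$ have degree $d>0$. The value set of $f$ is
\[ V_f=\{f(a)\mid a\in\F_q\}, \]
and we write $\card{V_f}$ for its size. No value is taken more than $d$ times, so $q/d\le\card{V_f}\le q$. Listing the values determines $\card{V_f}$, but takes time exponential in $\log q$.

Deciding whether $\card{V_f}=q$ is the problem of recognizing permutation polynomials. Ma and von zur Gathen \cite{MG} solved it in randomized polynomial time, and Kayal \cite{Kayal} published a deterministic polynomial-time test. For the exact count, the first non-trivial algorithm and the first hardness theorems are due to Cheng, Hill and Wan \cite{CHW}; see also Hill's dissertation \cite{Hill}.

The algorithm of \cite{CHW} reduces the problem to counting points on hypersurfaces. It then calls the algorithm of Lauder and Wan \cite{LW}, which rests on Dwork's splitting function and trace formula. Harvey \cite[\S3]{Harvey} later found an elementary trace formula, and substituting it for \cite{LW} gives the simplest earlier proof that we know. That route still passes from systems of equations to hypersurfaces, and from affine space to tori. It then computes the Frobenius automorphism of an unramified $p$-adic ring and expresses the count through traces of powers of semilinear operators.

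\subsection{Our results}

We reprove the three principal theorems of \cite{CHW}. The first is the algorithm.

\begin{thmalg}
A deterministic algorithm computes $\card{V_f}$, for every $f\in\F_{p^m}[x]$ of degree $d>0$, within $R(m^dd^dp^d)$ bit operations. Here $R(z)=Cz^{25}$ and $C$ is an absolute constant.
\end{thmalg}

We take two ideas from earlier work. From \cite{CHW} we take the recovery of $\card{V_f}$ from the moments of the fiber sizes. From Harvey we take the device of turning a lift of a $(q-1)$st power into an indicator function modulo $p^M$ and summing it over Teichm\"uller points. (Similar modulus amplification is familiar in circuit complexity \cite{BT}.) Both are proved below.

The other steps of the route above can be dropped, for three reasons.
\begin{itemize}
\item The indicator depends only on residues modulo $p$. The $m$ conjugates of $f$ may therefore be lifted independently of one another, and no lift of Frobenius is needed.
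\item Indicators multiply, and the point $0$ can be included in the sum. So neither hypersurfaces nor tori are needed.
\item Only a few coefficients of one product matter, and each can be found by deleting terms as the product is formed. This replaces the operators and the trace formula. It is a bare form of the standard digit-by-digit extraction of coefficients; compare \cite{BCD}.
\end{itemize}
We have not optimized the exponent in $R$, which is larger than the one obtained in \cite{CHW}. Remark~\ref{rem:p} shows that reordering the computation makes the exponent of $p$ independent of $d$.

The other two theorems concern hardness.

\begin{thmsparse}
Computing $\card{V_f}$ for sparse polynomials $f$ over finite fields of characteristic $2$ is \#P-hard.
\end{thmsparse}

The proof in \cite{CHW} builds a Boolean circuit, attributed there to Durand, with an additional input for every clause. It then determines the ranks of a family of cyclic linear maps. We use one additional bit, which switches the clause values on and off, and the count is immediate. Writing bits as sparse polynomials goes back at least to Kipnis and Shamir \cite{KS}. Milovanov \cite{Mil} packed the clause values into one field element, as we do, to show that counting roots is hard.

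\begin{thmprime}
Computing $\card{V_f}$ for polynomials $f$ given by straight-line programs over prime fields is \#P-hard under randomized polynomial-time reductions. The reduction can be taken never to give a wrong answer.
\end{thmprime}

Here we follow \cite{CHW} in mapping $\F_p$ onto a Boolean cube by quadratic characters. They use consecutive shifts, which calls for the Weil bound. Since the reduction is randomized in any case, we use random affine maps, for which pairwise independence suffices, as in two-point sampling \cite{CG}.

The proof of Theorem~\ref{thm:alg} consists of Sections~\ref{sec:lift} and~\ref{sec:alg}, and can be read independently of the rest.

\section{Background}

\subsection{Counting satisfying assignments}

Counting the satisfying assignments of a 3CNF formula is \#P-complete \cite{Valiant}. Throughout, the formula has variables $z=(z_1,\dots,z_n)$, it has $r$ clauses, and $S$ is the number of satisfying assignments. We discard clauses that are always true. If none remain then $S=2^n$, so we may assume $r\ge1$ and $S<2^n$.

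To the $j$th clause we attach a polynomial $c_j(z)$. It has a factor $1-z_i$ for each literal $z_i$ in the clause, and a factor $z_i$ for each literal $\neg z_i$. Over any field, and for $z\in\{0,1\}^n$, the value $c_j(z)$ is $0$ if the clause is satisfied and $1$ if it is not.

\subsection{Polynomial representations}

The field $\F_q$ is given as $\F_p[t]/(h)$, with $h$ monic and irreducible of degree $m$. A dense polynomial is given by all its coefficients. A sparse polynomial is given by its nonzero terms, with exponents in binary. A straight-line program over $\F_p$ builds a polynomial from $1$ and $x$ by additions, subtractions and multiplications. Producing a constant, or raising to a power below $p$, takes $O(\log p)$ such steps.

\subsection{Lifting a finite field}\label{sec:lift}

Fix $M\ge1$, regard $h$ as a monic integer polynomial, and put
\[ A=\Z[t]/(p^M,h). \]
This ring contains $\Z/p^M\Z$, and $A/pA=\F_q$. As $p$ is nilpotent in $A$, every element with nonzero reduction is a unit.

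For $a\in\F_q$ put $\hat a=u^{q^M}$, where $u\in A$ is any lift of $a$. The choice of $u$ is immaterial, because $u\equiv v\pmod{p^j}$ implies $u^p\equiv v^p\pmod{p^{j+1}}$ for $j\ge1$. Thus $a\mapsto\hat a$ is multiplicative, $\hat0=0$, $\hat1=1$, and $\hat a$ reduces to $a$. These are the Teichm\"uller lifts; the algorithm never computes them. With $0^0=1$ we have
\begin{equation}\label{eq:orth}
\sum_{a\in\F_q}\hat a^{\,e}=
\begin{cases}
q&\text{if } e=0,\\
q-1&\text{if $e$ is a positive multiple of $q-1$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The first two cases are clear. In the third, choose $g\in\F_q^*$ with $g^e\ne1$. Multiplication by $\hat g^{\,e}$ permutes the summands, and $\hat g^{\,e}-1$ is a unit.

\section{Complexity of the value set counting problem}

\subsection{Finite field extensions}

\begin{theorem}\label{thm:sparse}
Computing $\card{V_f}$ for sparse polynomials $f$ over finite fields of characteristic $2$ is \#P-hard.
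\end{theorem}

\begin{proof}
Given a formula, let $m$ be the least integer of the form $2\cdot3^\ell$ with $m\ge n+r$. Then $h=t^m+t^{m/2}+1$ is irreducible over $\F_2$, since it is the $3^{\ell+1}$th cyclotomic polynomial and $2$ is a primitive root modulo $3^{\ell+1}$. We work in $\F_{2^m}=\F_2[t]/(h)$. The polynomials
\[ L_i(x)=\operatorname{Tr}(t^ix)=\sum_{e=0}^{m-1}(t^ix)^{2^e}\qquad(0\le i\le n) \]
define linear forms $\F_{2^m}\to\F_2$. They are independent because the trace pairing is nondegenerate. Hence $(z_0,z)=(L_0(x),\dots,L_n(x))$ takes every value in $\F_2^{n+1}$. Put
\[ f=\sum_{i=1}^n t^{i-1}L_i+L_0\sum_{j=1}^r t^{n+j-1}c_j(L_1,\dots,L_n). \]
Expanding gives $O(rm^4)$ terms, with exponents at most $2^{m+1}$, so the sparse form of $f$ is computable in polynomial time.

In the basis $1,t,\dots,t^{m-1}$, the coordinates of $f(x)$ are
\[ \bigl(z_1,\dots,z_n,\ z_0c_1(z),\dots,z_0c_r(z),\ 0,\dots,0\bigr). \]
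Different $z$ give different values. For a fixed $z$, the two choices of $z_0$ give one value if $z$ satisfies the formula, and two values otherwise. Therefore $\card{V_f}=2^{n+1}-S$.
\end{proof}

\subsection{Prime-order finite fields}

Let $p$ be an odd prime. As in \cite{CHW}, let $\alpha(x)=(x^{(p-1)/2}+x^{p-1})/2$. This is $1$ on the nonzero squares of $\F_p$ and $0$ elsewhere, so it takes each of these values at least $p/3$ times.

\begin{proposition}\label{prop:cube}
Choose $u_1,v_1,\dots,u_n,v_n\in\F_p$ uniformly and independently, and put $\beta_i(x)=\alpha(u_ix+v_i)$. With probability at least $1-6^n/p$, the map $\beta=(\beta_1,\dots,\beta_n)$ sends $\F_p$ onto $\{0,1\}^n$.
\end{proposition}

\begin{proof}
Fix $z\in\{0,1\}^n$. For $x\ne x'$, the pair $(u_ix+v_i,\,u_ix'+v_i)$ is uniform on $\F_p^2$. So the $p$ events $\beta(x)=z$ are pairwise independent, with a common probability $\rho\ge3^{-n}$. The number that occur has mean $p\rho$ and variance at most $p\rho$. By Chebyshev's inequality, it is zero with probability at most $1/(p\rho)\le3^n/p$. Now sum over the $2^n$ choices of $z$.
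\end{proof}

\begin{theorem}\label{thm:prime}
Computing $\card{V_f}$ for polynomials $f$ given by straight-line programs over prime fields is \#P-hard under randomized polynomial-time reductions. The reduction can be taken never to give a wrong answer.
\end{theorem}

\begin{proof}
Given a formula, find a prime $p>2\cdot6^n$ with $O(n)$ bits. Testing random integers for primality \cite{AKS} does this in expected polynomial time. Choose $\beta$ as in Proposition~\ref{prop:cube}, and put
\[ b=1+\sum_{i=1}^n2^{i-1}\beta_i,\qquad f=b\prod_{j=1}^r\bigl(1-c_j(\beta)\bigr). \]
Both have straight-line programs of polynomial length. The value $b(x)$ lies in $\{1,\dots,2^n\}$ and encodes $\beta(x)$.

Suppose that $\beta$ is onto, which has probability greater than $1/2$. Then $f$ takes a different nonzero value for each satisfying assignment, and the value $0$ for the remaining assignments. Since $S<2^n$, we get $S=\card{V_f}-1$.

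Finally, $\beta$ is onto exactly when $\card{V_b}=2^n$. We can check this with the oracle, and choose $\beta$ again if the check fails.
\end{proof}

\section{The Image Set and Point Counting}\label{sec:alg}

We first show how to sum a product of a special shape over all Teichm\"uller points. Polynomials are stored as lists of terms. A \emph{step} is the multiplication of one term by another, together with its share of the work of collecting and deleting terms.

\begin{proposition}\label{prop:sum}
Let $n,D\ge1$, and let $G_0,\dots,G_{m-1}\in A[X_1,\dots,X_n]$ have degree at most $(p-1)D$ in each variable. Put
\[ G=\prod_{i=0}^{m-1}G_i\bigl(X_1^{p^i},\dots,X_n^{p^i}\bigr). \]
Given the $G_i$, one can compute $\sum_{a\in\F_q^n}G(\hat a_1,\dots,\hat a_n)$ in $O(m(pD)^{3n})$ steps.
\end{proposition}

\begin{proof}
Let $H_i$ be the product of the first $i$ factors. Its degree in each variable is at most $(p^i-1)D$. In particular, $G=H_m$ has degree at most $(q-1)D$ in each variable. By \eqref{eq:orth}, the sum is therefore a known integer combination of the coefficients in $G$ of the $(D+1)^n$ monomials
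\[ X^w,\qquad w\in(q-1)\{0,\dots,D\}^n. \]

Fix such a $w$. Let $K_i$ consist of the terms of $H_i$ whose exponent vector is congruent to $w$ modulo $p^i$. All exponents in $H_i$ are less than $p^iD$, so \emph{$K_i$ has at most $D^n$ terms}. The next factor changes exponents only by multiples of $p^i$. Hence $K_{i+1}$ is obtained by multiplying $K_i$ by that factor and deleting the terms whose exponent vector is not congruent to $w$ modulo $p^{i+1}$.

Each factor has at most $(pD)^n$ terms. Starting from $K_0=1$, we thus reach $K_m$ in at most $mD^n(pD)^n$ steps, and $K_m$ contains the required coefficient.
\end{proof}

\begin{theorem}\label{thm:alg}
A deterministic algorithm computes $\card{V_f}$, for every $f\in\F_{p^m}[x]$ of degree $d>0$, within $R(m^dd^dp^d)$ bit operations. Here $R(z)=Cz^{25}$ and $C$ is an absolute constant.
\end{theorem}

\begin{proof}
For $y\in\F_q$, let $\nu_y\in\{0,\dots,d\}$ be the number of solutions of $f(x)=y$ in $\F_q$. The product $\prod_{j=1}^d(j-\nu_y)$ is $0$ if $y\in V_f$, and $d!$ otherwise. So
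\[ d!\,\bigl(q-\card{V_f}\bigr)=\sum_{y\in\F_q}\prod_{j=1}^d(j-\nu_y). \]
On expanding the product, we see that it suffices to compute $N_k=\sum_y\nu_y^k$ for $1\le k\le d$. Take $M=md+1$. Then $0\le N_k\le q^k<p^M$, so it suffices to compute $N_k$ in the ring $A$.

For $0\le i<m$, raise the coefficients of $f$ to the power $p^i$ and lift them arbitrarily to $A$. This gives $F_i\in A[X]$ of degree $d$. Put
\[ U(X,Y)=\prod_{i=0}^{m-1}\bigl(F_i(X^{p^i})-Y^{p^i}\bigr)^{(p-1)M}. \]
For $x,y\in\F_q$, the element $F_i(\hat x^{p^i})-\hat y^{p^i}$ reduces to $(f(x)-y)^{p^i}$ modulo $p$. If $f(x)=y$, then $U(\hat x,\hat y)$ is divisible by $p^M$, and so is $0$. If $f(x)\ne y$, then $U(\hat x,\hat y)$ reduces to $(f(x)-y)^{(q-1)M}=1$. Consequently, in $A$,
\[ \bigl(1-U(\hat x,\hat y)\bigr)^M=
\begin{cases}1&\text{if } f(x)=y,\\ 0&\text{otherwise.}\end{cases} \]
Sum over $x$, raise to the $k$th power, and sum over $y$. The binomial theorem gives
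\begin{equation}\label{eq:Nk}
N_k=\sum_{s\in\{0,\dots,M\}^k}\left(\prod_{j=1}^k(-1)^{s_j}\binom{M}{s_j}\right)
\sum_{x_1,\dots,x_k,y\in\F_q}\ \prod_{j=1}^kU(\hat x_j,\hat y)^{s_j}.
\end{equation}
Each inner sum is computed by Proposition~\ref{prop:sum}, with
\[ n=k+1,\qquad D=dM^2,\qquad G_i=\prod_{j=1}^k\bigl(F_i(X_j)-Y\bigr)^{(p-1)Ms_j}. \]

It remains to add up the cost. Put $B=pmd$, so that $M\le B$, $pD\le B^3$ and $n\le2d$. There are $O(B^{2d})$ pairs $(k,s)$. For each pair, expanding the $G_i$ factor by factor and applying the proposition takes $O(m(pD)^{3n})=O(B^{18d+1})$ steps. Coefficients and exponent vectors have $O(B^2)$ bits, so a step costs $O(B^4)$ bit operations with schoolbook arithmetic and sorting. The remaining work is smaller, and the total is $O(B^{20d+5})=O(B^{25d})$.
\end{proof}

\begin{remark}\label{rem:p}
The same formula can be evaluated in $p^3(\log p)^{O(1)}(2md)^{O(d)}$ bit operations. Fix $k$, $s$ and $w$. Instead of expanding the $G_i$, multiply by the factors $F_i(X_j^{p^i})-Y^{p^i}$ one at a time, in order of $i$ and then of $j$. There are at most $mpD$ of them, each with at most $d+2$ terms. On finishing a pair $(i,j)$, delete the terms whose $X_j$-exponent disagrees with $w$ modulo $p^{i+1}$. On finishing $i$, do the same for $Y$.

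At any moment, $Y$ and one $X_j$ have at most $pD$ possible exponents each, and every other variable has at most $D$. So at most $p^2D^{k+1}$ terms are kept. A step costs $(2md\log p)^{O(1)}$ bit operations, and there are $(2md)^{O(d)}$ triples $(k,s,w)$, which gives the bound. For zeta functions, Harvey \cite{Harvey} obtains a better exponent of $p$ by means of a further recurrence.
\end{remark}

\section{Open Problems}

Cheng, Hill and Wan conjectured that, for fixed $d$, the size of the value set can be found in deterministic polynomial time in every characteristic. Our method does not reach this, because the polynomials $G_i$ have degree proportional to $p$. They also asked whether the problem is hard for sparse polynomials over prime fields, or for dense polynomials of unrestricted degree. The reductions above do not apply to either model.

The factor $m^{O(d)}$ in our running time arises from treating $d+1$ variables at once, although the equations $f(x_1)=\dots=f(x_k)=y$ define only a curve. Is there an equally short argument that gives the running time $d^{O(d)}(pm)^{O(1)}$?

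\end{document}
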